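\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{5-point CAT($\kappa$) spaces fit in a hairy book}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a 5-point metric space with $\CAT(0)$ comparison embeds isometrically into three half-planes glued along a line, with at most five segments attached.
So the target in Toyoda's theorem can be made two-dimensional; this is optimal, and it fails for six points.
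The same holds for $\CAT(\kappa)$ whenever all model triangles are defined.
\end{abstract}

\section{Introduction}

Fix $\kappa\in\RR$.
Let $\MM$ be the model plane of curvature $\kappa$, and let $\varpi$ be its diameter;
so $\varpi=\pi/\sqrt\kappa$ if $\kappa>0$, and $\varpi=\infty$ otherwise.
A metric space will be called \emph{small} if
\[|x-y|+|y-z|+|z-x|<2\varpi\]
for any of its points $x,y,z$, not necessarily distinct.
In this case all distances are less than $\varpi$, and each triple has a \emph{model triangle} in $\MM$ with the same sides.
For $\kappa\le0$ every space is small.

A small space \emph{satisfies $\CAT(\kappa)$ comparison} if the following holds for any of its points $p,q,x,y$.
Draw model triangles $[\tilde p\tilde x\tilde y]$ and $[\tilde q\tilde x\tilde y]$ on opposite sides of the common base $[\tilde x\tilde y]$. Then
\begin{equation}\label{eq:cat}
|p-q|\le|\tilde p-m|+|m-\tilde q|\qquad\text{for all } m\in[\tilde x\tilde y].
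\end{equation}
Small subsets of geodesic $\CAT(\kappa)$ spaces have this property; see \cite{AKP,BH} for background.

Tetsu Toyoda \cite{toyoda} proved that any 5-point space with $\CAT(0)$ comparison is isometric to a subset of a geodesic $\CAT(0)$ space.
Nina Lebedeva and Anton Petrunin \cite{LP} showed that the target can be taken to be a subcomplex of a 4-simplex whose vertices are the given points; its dimension can be as large as~4.
They expected that a product of trees would also serve as a target, but later reported a counterexample (see the footnote in the introduction to the arXiv version of \cite{LP}).

We show that a product of two fixed trees suffices, provided that one may attach a few segments to it.
The \emph{book} $\BB$ is the space glued from three closed half-planes of $\MM$ (hemispheres if $\kappa>0$) along their boundary lines.
The half-planes are its \emph{pages}, and the common line is its \emph{spine}.
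For $\kappa=0$, the book is the product of a tripod and the real line.
A \emph{hair} is a segment attached by one of its ends.
By Reshetnyak's gluing theorem \cite[9.39]{AKP}, the book with finitely many hairs is a complete geodesic $\CAT(\kappa)$ space.

\begin{main}\label{thm:main}
Suppose a small metric space $P=\{x_1,\dots,x_5\}$ satisfies $\CAT(\kappa)$ comparison.
Then there are points $\hat x_1,\dots,\hat x_5\in\BB$ and numbers $h_1,\dots,h_5\ge0$ such that
\[|x_i-x_j|_P=h_i+|\hat x_i-\hat x_j|_\BB+h_j\qquad\text{for all } i\ne j.\]
In other words, $P$ embeds isometrically into the book with at most five hairs.
In particular, it embeds into a two-dimensional geodesic $\CAT(\kappa)$ space.
\end{main}

The point of the theorem is the description of the target, which is new already for $\kappa=0$.
Unlike in \cite{LP}, the target is not required to have $P$ as its vertex set.
In Section~\ref{sec:opt} we show that the dimension, the number of pages, the number of points, and the bound $2\varpi$ on perimeters are all optimal, and that hairs cannot be avoided.

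The proof is elementary and does not use Toyoda's theorem.
First we \emph{shave} $P$; that is, we subtract $h_i+h_j$ from the distances for as long as the comparison survives.
After that, four of the points lie in convex position in $\MM$.
The distance from the fifth point to each of them turns out to be the maximum of the distances from two points of $\MM$.
We attach the third page along the bisector of these two points.

Shaving is familiar from the theory of split decompositions, where it removes trivial splits \cite{BD}.
Passing to metrics for which comparison inequalities become equalities was used for nonnegative curvature in \cite{LP-top}.
The minimization in the proof of \ref{lem:shadow} is borrowed from the standard proof of Kirszbraun's theorem; compare \cite{AKP-K}.

Our argument also applies to arbitrarily many points.
A finite set in $\MM$ is \emph{in convex position} if none of its points lies in the interior of its convex hull;
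for $\kappa>0$ we also require that it lies in an open hemisphere.
Collinear points are allowed.

\begin{theorem}\label{thm:polygon}
Let $\kappa\le0$, and let $P$ be a finite metric space with at least five points that satisfies $\CAT(\kappa)$ comparison.
Suppose that for some $v\in P$ the set $P\setminus\{v\}$ is isometric to a set in convex position in $\MM$.
Then $P$ embeds isometrically into a two-dimensional geodesic $\CAT(\kappa)$ space.
\end{theorem}

One cannot allow two extra points here.
Lebedeva's example consists of a convex plane quadrangle and two more points;
it satisfies $\CAT(0)$ comparison, but embeds into no geodesic $\CAT(0)$ space (see \cite[Section~7]{AKP-K} and \cite[Section~2]{toyoda6}).

\section{Model plane}

The following statement is a consequence of the first variation formula.

\begin{observation}\label{obs:straight}
Let $x,y\in\MM$ be distinct.
Let $p,q\notin\{x,y\}$ lie in opposite closed half-planes bounded by the line $xy$, and assume that the triangles $[pxy]$ and $[qxy]$ have perimeters less than $2\varpi$.
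Suppose $m$ minimizes $|p-m|+|m-q|$ on $[xy]$.
If $m\ne x,y$, then the path $pmq$ is a local geodesic.
If $m=x$, then $\angle pxy+\angle yxq\ge\pi$.
\end{observation}

\begin{lemma}\label{lem:cevian}
Let $x,y,z,z'\in\MM$ with $0<|x-y|<\varpi$, and let $m$ be an interior point of $[xy]$.
\begin{enumerate}
\item[(a)] If $|z'-x|\le|z-x|$ and $|z'-y|\le|z-y|$, then $|z'-m|\le|z-m|$.
The last inequality is strict if one of the first two is.
\item[(b)] Suppose $z$ does not lie on the line $xy$.
If $|z'-x|=|z-x|-\rho$ and $|z'-y|=|z-y|-\rho$ for some $\rho>0$, then
\[|z'-m|<|z-m|-\rho.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi(t)$ be $\cosh(\sqrt{-\kappa}\,t)$, $t^2$, or $-\cos(\sqrt\kappa\,t)$, according to the sign of~$\kappa$.
By Stewart's formula, $\varphi(|z-m|)$ is an affine function of $\varphi(|z-x|)$ and $\varphi(|z-y|)$ with positive coefficients at both variables.

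(b) For $0\le t\le\rho$, let $z_t$ be the point in the closed half-plane of $z$ at distances $|z-x|-t$ and $|z-y|-t$ from $x$ and $y$.
Then $z_0=z$ and $|z_\rho-m|=|z'-m|$.
For $t<\rho$ the triangle $[z_txy]$ is nondegenerate, so $z_t$ depends smoothly on $t$.

Denote by $e_x,e_y,e_m$ the unit vectors at $z_t$ that point to $x,y,m$.
We have $e_m=a\cdot e_x+b\cdot e_y$ with $a,b>0$, and $a+b>1$ since $e_x\ne e_y$.
Further, $\langle\dot z_t,e_x\rangle=\langle\dot z_t,e_y\rangle=1$.
Hence $\tfrac{d}{dt}|z_t-m|=-(a+b)<-1$.
\end{proof}

\section{Shadows}

In this section $Q\cup\{v\}$ is a small finite metric space with $\CAT(\kappa)$ comparison, and $v\notin Q$.
We assume that $Q$ has at least four points and is identified isometrically with a set in convex position in $\MM$.

Set $r_x=|v-x|$ for $x\in Q$.
A point $z\in\MM$ will be called a \emph{shadow} of $v$ if $|z-x|\le r_x$ for all $x\in Q$.
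We say that $z$ is \emph{exact at $x$} if $|z-x|=r_x$.

For any two points $x,y\in Q$, the model triangle of $v,x,y$ provides a point $w\in\MM$ that is exact at $x$ and $y$.
It can be chosen on either side of the line $xy$, and it need not be a shadow.
By \eqref{eq:cat},
\begin{equation}\label{eq:w}
r_q\le|w-m|+|m-q|\qquad\text{for all } q\in Q \text{ and } m\in[xy].
\end{equation}

\begin{lemma}\label{lem:shadow}
For each $q\in Q$ there is a shadow of $v$ that is exact at $q$.
\end{lemma}

\begin{proof}
\emph{Step 1: there is a shadow.}
Let $K$ be the convex hull of $Q$.
Choose a point $z\in K$ that minimizes
\[\max_{x\in Q}\,(|z-x|-r_x),\]
and denote the minimal value by $\rho$.
Arguing by contradiction, assume $\rho>0$.

Call $x\in Q$ \emph{active} if $|z-x|=r_x+\rho$.
The point $z$ lies in the convex hull of the active points.
Indeed, otherwise the directions from $z$ to these points span an angle less than $\pi$;
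moving $z$ slightly along its bisector, we stay in $K$ and decrease the maximum.
Further, $z$ cannot lie on a segment between active points $x$ and $y$, since $|x-y|\le r_x+r_y$.
Therefore $z$ is an interior point of a nondegenerate triangle with active vertices.

Choose $p\in Q$ different from these three vertices.
Since $p\in\partial K$, the segment $[zp]$ meets a side $[xy]$ of the triangle at some point $m$.
All points of $[zp]$ except $p$ lie in the interior of $K$; hence $m\ne x,y$.
Let $w$ be exact at $x$ and $y$.
By \eqref{eq:w} and \ref{lem:cevian}(b),
\[r_p\le|w-m|+|m-p|<|z-m|-\rho+|m-p|=|z-p|-\rho.\]
This contradicts the definition of $\rho$.

\medskip\noindent
\emph{Step 2: for distinct $q,x,y\in Q$, the set
\[L=\{\,z\in\MM:|z-x|\le r_x,\ |z-y|\le r_y\,\}\]
contains a point that is exact at $q$.}
The intersection of two discs in $\MM$ is connected (on the sphere as well).
By Step 1, $L$ has a point at distance at most $r_q$ from $q$.
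So it is enough to find a point of $L$ at distance at least $r_q$ from $q$.

Choose $w$ exact at $x$ and $y$ so that $w$ and $q$ lie in opposite closed half-planes bounded by the line $xy$.
Let $m$ minimize $|w-m|+|m-q|$ on $[xy]$, and denote the minimal value by $\ell$.
By \eqref{eq:w} and smallness,
\[r_q\le\ell\le r_x+|x-q|<2\varpi-r_q.\]
Hence the ends of any local geodesic of length $\ell$ in $\MM$ lie at distance at least $r_q$ from each other.
Let us find such a local geodesic from $q$ to $L$, using \ref{obs:straight}.

If $m\ne x,y$, take the path $qmw$.
If $m=x$, extend $[qx]$ beyond $x$ by length $r_x$, and denote the new end by $w'$.
Then $\angle w'xy=\pi-\angle yxq\le\angle wxy$.
Therefore $|w'-y|\le|w-y|=r_y$, and so $w'\in L$.
The case $m=y$ is symmetric.

\medskip\noindent
\emph{Step 3.}
Since $q\in\partial K$, we can choose polar coordinates centered at $q$ in which each $x\in Q\setminus\{q\}$ has polar angle $\theta_x\in[0,\pi]$.
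Let $\alpha_x$ be the angle at $q$ in the model triangle of $v,q,x$.
The point with polar coordinates $(r_q,\theta)$ lies at distance at most $r_x$ from $x$ if and only if the angle between the directions $\theta$ and $\theta_x$ is at most $\alpha_x$.
Thus Step 2 gives
\[|\theta_x-\theta_y|\le\alpha_x+\alpha_y\qquad\text{for all } x,y\in Q\setminus\{q\}.\]
So the real intervals $[\theta_x-\alpha_x,\theta_x+\alpha_x]$ intersect pairwise, and hence have a common point $\theta$.
The point $(r_q,\theta)$ is the required shadow.
\end{proof}

\section{Shaving}

We say that $b$ lies \emph{between} $a$ and $c$ if these three points are distinct and $|a-c|=|a-b|+|b-c|$.
A set of four distinct points in a small space will be called a \emph{flat quadruple} if it is isometric to a set $\{p,q,x,y\}\subset\MM$ such that the segments $[pq]$ and $[xy]$ intersect.

\begin{observation}\label{obs:flat}
Such a set $\{p,q,x,y\}$ is in convex position.
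\end{observation}

\begin{proof}
If $\kappa>0$, regard the points as vectors in $\RR^3$; we have to check that their convex hull misses the origin.
If the vectors span $\RR^3$, then they satisfy only one linear relation, up to a factor.
It is given by the intersection of the segments, so it has coefficients of both signs.
If the vectors lie in a plane and their convex hull contains the origin, then the same holds for three of them.
These three form a triangle of perimeter $2\varpi$, which is impossible.

Finally, for any $\kappa$, if one of the points were in the interior of the triangle formed by the others, then the segments would be disjoint.
\end{proof}

\noindent\textbf{Construction.}
Let $P$ be as in the main theorem.
Given $h_1,\dots,h_5\ge0$, set $d_h(x_i,x_i)=0$ and
\[d_h(x_i,x_j)=|x_i-x_j|_P-h_i-h_j\qquad\text{for } i\ne j.\]
Consider all $h$ for which $d_h$ is a pseudometric (necessarily small) that satisfies $\CAT(\kappa)$ comparison.
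They form a closed bounded subset of $\RR^5$ that contains the origin.
Choose $h$ in this set with the maximal sum $h_1+\dots+h_5$.
Identifying points at zero $d_h$-distance, we get a metric space $P'$; it will be called the \emph{shaved space}.
A point of $P'$ is \emph{simple} if it comes from only one point of $P$.

\begin{claim}\label{clm:blocked}
Suppose $P'$ has at least four points.
Then each simple point $v\in P'$ lies between two other points or belongs to a flat quadruple.
\end{claim}

\begin{proof}
Assume $v$ does not lie between two other points.
Decrease all distances from $v$ by $t$.
For small $t>0$ we still get a metric; denote it by $d_t$.
By the choice of $h$, inequality \eqref{eq:cat} fails for $d_t$ on a quadruple $p,q,x,y$ that includes $v$.
These four points are distinct, since otherwise \eqref{eq:cat} follows from the triangle inequality.
Pass to a sequence $t\to0$ for which the labeled quadruple stays the same.

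Draw the two model triangles for $d_t$, and let $m$ minimize the right-hand side of \eqref{eq:cat}.
By the triangle inequality, $m\ne\tilde x,\tilde y$.
By \ref{obs:straight}, the path $\tilde pm\tilde q$ is a local geodesic.
Its length is less than $d_t(p,q)<\varpi$, so it is minimizing.
Thus $[\tilde p\tilde q]$ meets $[\tilde x\tilde y]$, and $|\tilde p-\tilde q|<d_t(p,q)$.

In the limit we get model triangles for $P'$ such that $[\tilde p\tilde q]$ meets $[\tilde x\tilde y]$ and $|\tilde p-\tilde q|\le|p-q|_{P'}$.
The opposite inequality follows from \eqref{eq:cat} at the point of intersection.
So the quadruple is flat.
\end{proof}

\begin{claim}\label{clm:flat}
If $P'$ has at least four points, then it contains a flat quadruple.
\end{claim}

\begin{proof}
Assume the contrary.
By \ref{clm:blocked}, each simple point lies between two others.
So we get three triples in a 4-point set, or five triples in a 5-point set, with different middle points.
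In both cases two of the triples share exactly two points, since $3\cdot3>\binom42$ and $5\cdot3>\binom52$.

Denote the first of these triples by $a,b,c$, with $b$ in the middle, and let $d$ be the remaining point of the second.
Up to exchanging $a$ and $c$, there are four cases.
\begin{itemize}
\item $d$ lies between $a$ and $b$. Then $|a-c|=|a-d|+|d-b|+|b-c|$.
\item $a$ lies between $d$ and $c$. Then $|d-c|=|d-a|+|a-b|+|b-c|$.
\item $d$ lies between $a$ and $c$.
Applying \eqref{eq:cat} with the base $[\tilde a\tilde c]$ and $m=\tilde b$, we get $|b-d|=\bigl||a-b|-|a-d|\bigr|$.
\item $a$ lies between $d$ and $b$.
Applying \eqref{eq:cat} with the base $[\tilde d\tilde b]$ and $m=\tilde a$, we get $|a-b|+|b-c|\le|\tilde a-\tilde c|$.
So the model triangle $[\tilde d\tilde b\tilde c]$ has angle $\pi$ at $\tilde b$.
Its perimeter is less than $2\varpi$; hence $|d-c|=|d-a|+|a-b|+|b-c|$.
\end{itemize}
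In each case $\{a,b,c,d\}$ is isometric to a subset of a segment shorter than $\varpi$.
Such a quadruple is flat, a contradiction.
\end{proof}

\section{Proof assembling}

\begin{observation}\label{obs:book}
For any $z,z'\in\MM$ there are an isometric embedding $\MM\hookrightarrow\BB$ and a point $\hat v\in\BB$ such that
\[|\hat v-x|_\BB=\max\{\,|z-x|,\,|z'-x|\,\}\qquad\text{for all } x\in\MM.\]
\end{observation}

\begin{proof}
If $z=z'$, take $\hat v=z$.
Otherwise attach a third page to $\MM$ along the perpendicular bisector of $z$ and $z'$, and let $\hat v$ be the copy of $z$ in this page.
Any two pages form an isometric copy of $\MM$.
So if $x$ lies in the page of $z$, then $|\hat v-x|=|z'-x|\ge|z-x|$.
The page of $z'$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of the main theorem]
We need to embed the shaved space $P'$ into $\BB$.
If $P'$ has at most three points, then it embeds into $\MM$.
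By \ref{clm:flat}, the same holds if it has four points.
So we may assume that $P'=Q\cup\{v\}$, where $Q$ is a flat quadruple and $v\notin Q$ is simple.
By \ref{obs:flat}, we may regard $Q$ as a set in convex position in $\MM$.
Let us go through the two possibilities in \ref{clm:blocked}.

Suppose $v$ lies between $x,y\in Q$.
Then the only possible shadow of $v$ is the point on $[xy]$ at distance $r_x$ from $x$.
By \ref{lem:shadow}, it is exact at all points of $Q$, so $P'$ embeds into $\MM$.

Now suppose $v$ belongs to a flat quadruple.
Then we can write $Q=\{p,q,x,y\}$ and find $w\in\MM$ that is exact at $q$, $x$, and $y$, and such that $[wq]$ meets $[xy]$ at a point $m$.
By \ref{lem:shadow}, there are a shadow $z$ exact at $q$ and a shadow $z'$ exact at $p$.

Let us show that $z$ is also exact at $x$ and $y$.
Note that
\[|z-m|\ge r_q-|q-m|=|w-m|.\]
If $m\ne x,y$, then the statement follows from \ref{lem:cevian}(a).
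If $m=x$, then $|z-x|=r_x$ and $|z-q|=r_x+|x-q|$.
So both $z$ and $w$ lie on the extension of $[qx]$ at distance $r_x$ beyond $x$, and therefore $z=w$.
The case $m=y$ is symmetric.

Thus at every point of $Q$ one of the shadows $z$, $z'$ is exact; that is,
\[r_u=\max\{\,|z-u|,\,|z'-u|\,\}\qquad\text{for all } u\in Q.\]
It remains to apply \ref{obs:book}.
\end{proof}

\section{A polygon and a point}

Theorem~\ref{thm:polygon} follows from the next generalization of \ref{obs:book}.
One applies it to the set of shadows provided by \ref{lem:shadow}, one for each point of $Q=P\setminus\{v\}$.

\begin{lemma}
Let $\kappa\le0$, let $Z\subset\MM$ be finite and nonempty, and set $f(x)=\max_{z\in Z}|z-x|$.
Then $\MM$ embeds isometrically into a two-dimensional geodesic $\CAT(\kappa)$ space $X$ with a point $\hat v$ such that $|\hat v-x|_X=f(x)$ for all $x\in\MM$.
\end{lemma}

\begin{proof}
We may assume that $Z$ has at least two points.
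Call $z\in Z$ \emph{far} for $x$ if $|z-x|=f(x)$.
The triangle inequality implies the following.
\begin{itemize}
\item[$(*)$] If $z$ is far for $x$, then $z$ is the only far point for each point on the extension of $[zx]$ strictly beyond $x$.
\end{itemize}
Let $\Gamma$ be the set of points with at least two far points; this is the farthest-point Voronoi diagram of $Z$.
It is a finite graph whose edges are segments, half-lines, or lines lying on bisectors.

Given $x\in\MM$, move from $x$ toward its far point $z$ until the first point $\sigma(x)\in\Gamma$.
Such a point exists since $z$ is not far for itself.
By $(*)$, $\sigma(x)$ is the only point of $[xz]\cap\Gamma$ for which $z$ is far.
This description passes to limits, so $\sigma\colon\MM\to\Gamma$ is a continuous retraction.
Hence $\Gamma$ is a tree.

For each edge $e$ of $\Gamma$, take a copy of the closed, possibly unbounded, solid triangle with base $e$ and apex at a point that is far for all points of $e$.
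The two choices of the apex give mirror triangles.
Glue the base to $e\subset\MM$.
Identify all the apexes to one point $\hat v$, and for each vertex $w$ of $\Gamma$ identify all the sides from $\hat v$ to $w$; they have the same length $f(w)$.
We obtain a complete simply connected two-dimensional length space $X$.

Let us check that links in $X$ have no cycles shorter than $2\pi$.
The link of $\hat v$ is a tree, so only points $w\in\Gamma$ need attention.
Let $\xi_1,\dots,\xi_k$ be the directions at $w$ opposite to its far points, in cyclic order.
Let $2\beta_i$ be the length of the arc from $\xi_i$ to $\xi_{i+1}$, and let $\eta_i$ be its midpoint.
Then $\Gamma$ leaves $w$ exactly in the directions $\eta_i$.
The link of $w$ consists of the circle of directions of $\MM$ and a point $\omega$ (the direction to $\hat v$) joined to each $\eta_i$ by a spoke of length $\pi-\beta_i$.
For $i\ne j$, both arcs of the circle from $\eta_i$ to $\eta_j$ have length at least $\beta_i+\beta_j$.
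Therefore every cycle has length at least $2\pi$.
By the link condition and the Cartan--Hadamard theorem \cite[II.5 and II.4]{BH}, $X$ is $\CAT(\kappa)$.
In particular, its local geodesics are minimizing.

Since $\beta_1+\dots+\beta_k=\pi$, any two spokes have total length at least $\pi$.
So segments of $\MM$ remain local geodesics in $X$, and $\MM$ is embedded isometrically.
Finally, each $\xi_i$ lies at distance at least $\pi$ from $\omega$.
Thus the path from $\hat v$ to $x\in\MM$ via $\sigma(x)$ is a local geodesic; its length is $f(x)$.
\end{proof}

\section{Optimality}\label{sec:opt}

Below, dimension means Kleiner's geometric dimension \cite{kleiner}, which agrees with the usual one for polyhedra.
It vanishes only for discrete spaces, and $\dim X\ge1+\dim\Sigma_oX$, where $\Sigma_oX$ is the completed space of directions at $o$.
Recall that $\Sigma_oX$ is $\CAT(1)$.

\begin{proposition}
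For any $\kappa$, the following holds.
\begin{enumerate}
\item[(a)] There is a small 5-point subset of $\BB$ such that any geodesic $\CAT(\kappa)$ space containing it isometrically also contains three solid triangles that share a side and are otherwise disjoint.
So neither trees nor surfaces with hairs can replace the book.
\item[(b)] Some small 5-point subset of a tree does not embed isometrically into $\BB$.
\item[(c)] Some small 6-point subset of the three-dimensional model space does not embed isometrically into any complete geodesic $\CAT(\kappa)$ space of dimension at most $2$.
\item[(d)] If $\kappa>0$, then for any $\varepsilon>0$ there is a 5-point subset of a geodesic $\CAT(\kappa)$ space that has all perimeters of triangles less than $2\varpi+\varepsilon$ and does not embed isometrically into the book with hairs.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a sufficiently small $r>0$.

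(a) Take $p,q$ on the spine at distance $2r$.
In the $i$-th page take the point $x_i$ at distance $r$ from the spine, on the perpendicular through the midpoint of $[pq]$.
Embed these five points in a geodesic $\CAT(\kappa)$ space, and let $o$ be the midpoint of $[pq]$ there.
By comparison, $|x_i-o|\le r$.
Equality holds since $|x_i-x_j|=2r$ for $i\ne j$.
By the flat triangle lemma \cite[II.2.9--2.10]{BH}, this equality implies that the convex hull of $p,q,x_i$ is isometric to the solid model triangle.

If two of these triangles had a common point $w\notin[pq]$, then they would share the convex hull of $p,q,w$.
Then $[ox_i]$ and $[ox_j]$ would have a common initial segment, contrary to $|x_i-x_j|=2r$.

(b) Take the center and the ends of a star with four legs of length $r$.
Its embedding would give four directions at a point of $\BB$ with all pairwise angles equal to $\pi$.
The point has to lie on the spine, and two of the directions belong to one page.
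These two must be the directions of the spine, and no third direction makes angle $\pi$ with both.

(c) Take the vertices $x^\pm,y^\pm,z^\pm$ of a regular octahedron with circumradius $r$, and embed them in a complete geodesic $\CAT(\kappa)$ space $X$.
As in (a), the midpoint $o$ of $[x^+x^-]$ is also the midpoint of $[y^+y^-]$ and $[z^+z^-]$.
Let $\xi^\pm,\eta^\pm,\zeta^\pm\in\Sigma_oX$ be the corresponding directions.
By comparison, directions from different pairs make angles at most $\tfrac\pi2$.
Within each pair the angle is $\pi$, so all these angles equal $\tfrac\pi2$.

Repeat the argument in $\Sigma_oX$.
The point $\xi^+$ is a midpoint of a geodesic from $\eta^+$ to $\eta^-$ and of a geodesic from $\zeta^+$ to $\zeta^-$.
By $\CAT(1)$ comparison, the four angles between these geodesics are at most $\tfrac\pi2$, and hence equal to $\tfrac\pi2$.
So $\Sigma_{\xi^+}\Sigma_oX$ contains an arc, and $\dim X\ge3$.

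(d) Take five equally spaced points on a circle of length $\ell$, slightly greater than $2\varpi$.
Each point lies between its neighbors.
Therefore, for any embedding into the book with hairs, the five segments joining neighbors form a closed local geodesic of length $\ell$.
It cannot enter a hair.
But a closed local geodesic in $\BB$ either runs along the spine, or consists of great half-circles that cross the pages.
So its length is a multiple of $\varpi$, a contradiction.
\end{proof}

\section{Remarks}

We do not know the optimal dimension for six points.

\begin{question}
Does every 6-point subset of a geodesic $\CAT(0)$ space embed isometrically into a three-dimensional geodesic $\CAT(0)$ space?
\end{question}

Shaving still makes sense here.
But even when it produces a flat quadruple, two more points have to be added, and shadows do not control the distance between them.
For arbitrary finite spaces no description as explicit as \ref{thm:main} should be expected:
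Lebedeva and Petrunin \cite{LP-finite} proved that embeddability into a geodesic $\CAT(0)$ space is undecidable.

For $\kappa>0$ we have treated only small spaces.
The last example above shows that the book with hairs is not enough in general, but it leaves the bound on dimension open.

\begin{question}
Does every 5-point subset of a geodesic $\CAT(1)$ space, small or not, embed isometrically into a two-dimensional geodesic $\CAT(1)$ space?
\end{question}

\end{document}
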